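\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,8.6in},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\hn}{\mathbb{H}^{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\numberwithin{equation}{section}

\begin{document}
\title[Fractional fast diffusion on the hyperbolic space]{Extinction profiles and uniqueness of ground states\\ for fractional fast diffusion on the hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fractional fast diffusion; hyperbolic space; extinction profile; uniqueness; nondegeneracy}
\subjclass[2020]{Primary: 35R01. Secondary: 35R11, 35K67, 35B40, 35J61.}

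\begin{abstract}
We study $\partial_tu+(-\Delta)^su^m=0$ on $\hn$, for $N\ge3$ and $0<s,m<1$, together with its stationary equation $(-\Delta)^sU=U^{1/m}$. For $m>\frac{N-2s}{N+2s}$ we prove that the stationary equation has exactly one ground state up to isometries, and that this ground state is nondegenerate. In particular, the extremal of the fractional Poincar\'e--Sobolev inequality is unique. In the same range, nonnegative solutions with $L^q$ data, radial or not, obey a global Harnack principle up to the extinction time and converge in relative error to a single separable solution. The range of $m$ is sharp.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper describes how nonnegative solutions of the problem
\begin{equation}\label{FFDE}
\left\{\begin{array}{ll}
\partial_t u+(-\Delta)^su^m=0 & \text{in }(0,\infty)\times\hn,\\
u(0,\cdot)=u_0\ge0 & \text{in }\hn
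\end{array}\right.
\end{equation}
vanish in the fast diffusion range $0<m<1$. Here $(-\Delta)^s$ is the spectral fractional Laplacian of the hyperbolic space, $0<s<1$ and $N\ge3$.

Problem \eqref{FFDE} was first studied for $m>1$ by Berchio, Bonforte, Ganguly and Grillo \cite{BBGG}. They adapted the Green function method of \cite{BV} to construct weak dual solutions and to prove smoothing effects; see \cite{BBGM} for more general manifolds. The range $m<1$ was taken up in \cite{BBG}, where solutions are shown to vanish at a finite time $T$. That paper also gives pointwise lower bounds and the sharp decay rate of the $L^{1+m}$ norm. It does not determine the shape of the solution as $t\to T$.

For $s=1$, on smooth bounded Euclidean domains and for $m>\frac{N-2}{N+2}$, this shape is well understood. Solutions obey a global Harnack principle and converge in relative error to a separable solution \cite{BH,DKV,FS,BGV}. Grillo and Muratori \cite{GM} proved the same on $\hn$ for $s=1$ and \emph{radial} data, and rates were obtained in that setting in \cite{BGKM}. The obstacles to removing radiality are explained in \cite{GM}: the Sobolev embedding is not compact, and it is unclear that the flow selects a centre.

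Separable solutions correspond to positive solutions of
\begin{equation}\label{LE}
(-\Delta)^sU=U^p\quad\text{in }\hn,\qquad p=1/m .
\end{equation}
For $s=1$, the finite energy solution is unique up to isometries by a theorem of Mancini and Sandeep \cite{MS}, and it is nondegenerate \cite{GS}. The proofs use ordinary differential equations. For $s<1$, existence and symmetry have been studied in \cite{BP,W}, but we know of no uniqueness or nondegeneracy result. The corresponding Euclidean theorem, for ground states of $(-\Delta)^sQ+Q=Q^p$, is due to Frank, Lenzmann and Silvestre \cite{FL,FLS}. It depends on the homogeneity of the operator under dilations, which fails on $\hn$.

We address both the stationary and the evolution problem. Theorem \ref{thmA} gives uniqueness and nondegeneracy of the ground state of \eqref{LE} for every $s$ and every subcritical $p$. Theorems \ref{thmB} and \ref{thmC} give the global Harnack principle and the convergence in relative error for \eqref{FFDE}, with no symmetry assumption, and show that the range $m>\frac{N-2s}{N+2s}$ is exact.

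Two arguments are central.
\begin{itemize}
\item Commuting $(-\Delta)^{-s}$ with radial dilations produces a nonlocal curvature term. We find its sign by letting an element of the linearized kernel evolve under the heat flow, and applying a maximum principle in the time variable (Proposition \ref{nondeg}).
\item The potential of an arbitrary solution becomes monotone under reflection in all distant hyperplanes before the extinction time (Proposition \ref{reflection}). This prevents the rescaled solution from splitting or escaping to infinity.
\end{itemize}
Several other ideas are borrowed. Counting nodal domains of the extension, and continuation in $s$, come from \cite{FL,FLS}. Lemma \ref{shooting} is a form of the monotonicity formula of \cite{CS,FLS}. Reflection along a fast diffusion flow was used in \cite{Ye}, and moving planes in integral form in \cite{CLO}. The selection of the limit follows \cite{Si,FS}.

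\medskip
Section 2 contains the definitions and the main results. Section 3 establishes the tail and reflection estimates for weak dual solutions. Section 4 treats the stationary problem, and Section 5 the behaviour near extinction. The Green function estimates are collected in Appendix A.

\section{Preliminaries and main results}

\subsection{Notation and weak dual solutions}
Fix $o\in\hn$, and let $r=|x|=d(x,o)$ and $B_R=\{|x|<R\}$. Space integrals, the norms $\|\cdot\|_q$ and the product $\langle\cdot,\cdot\rangle$ refer to the Riemannian measure. Put $\rho=\frac{N-1}2$, so that the spectrum of $-\Delta$ is $[\rho^2,\infty)$. Let $P_t=e^{t\Delta}$ and
\[
G=G_s=(-\Delta)^{-s}=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}P_t\,dt .
\]
The kernel of $G$ is denoted by $g(d(x,y))$. We give $H^s$ the scalar product $\E(v,w)=\langle(-\Delta)^{s/2}v,(-\Delta)^{s/2}w\rangle$, so that $G:H^{-s}\to H^s$ is an isometry. With $\chi=\chi_{B_1}$, the basic weight is
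\[
\Phi=G\chi\asymp(1+|x|)^{s-1}e^{-(N-1)|x|}.
\]
Throughout,
\[
p=\frac1m,\qquad p_s=\frac{N+2s}{N-2s},\qquad m_s=\frac1{p_s},\qquad \kappa=\frac12\min\{1,p-1\}.
\]
For $1<p<p_s$, let $S>0$ be the best constant in the Poincar\'e--Sobolev inequality
\begin{equation}\label{PS}
S\|v\|_{p+1}^2\le\E(v,v),\qquad v\in H^s .
\end{equation}

Solutions are built as in \cite{BBGG,BBG}, by monotone approximation with semigroup solutions. We use the gradient flow in $H^{-s}$ of the convex functional $\frac1{1+m}\int|f|^{1+m}$. For $f_0\in L^{1+m}\cap H^{-s}$, its resolvent $f=J_hf_0$ satisfies
\begin{equation}\label{res}
Gf+hf^m=Gf_0 .
\end{equation}
Testing the difference of two such equations with $(f^m-\tilde f^m)_+$ shows that $f_0\le\tilde f_0$ implies $f\le\tilde f$. Hence \eqref{res} characterizes $J_h$ in this class, and $J_h$ preserves order.

By the Brezis--Komura theorem \cite{Br}, for $u_0\in L^{1+m}\cap H^{-s}$ the limit $u(t)=\lim_nJ_{t/n}^nu_0$ exists in $H^{-s}$ and defines a contraction semigroup. Moreover $Gu\in W^{1,2}_{loc}([0,\infty);H^s)$ and
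\begin{equation}\label{flow}
\partial_tGu=-u^m,\qquad \frac{d}{dt}\int u^{1+m}=-(1+m)\|u^m\|_{H^s}^2 .
\end{equation}
Our data satisfy
\begin{equation}\label{data}
0\le u_0\in L^q(\hn),\quad u_0\not\equiv0,\qquad \max\Big\{1,\frac{N(1-m)}{2s}\Big\}<q<\infty .
\end{equation}

\begin{defi}
The \emph{minimal weak dual solution} (WDS) of \eqref{FFDE} is the increasing limit of the gradient flows with data $\min\{u_0,n\}\chi_{B_n}$. Its \emph{extinction time} is $T=\inf\{t>0:u(t)=0\}$.
\end{defi}

By monotone convergence, $Gu(t)+\int_{t'}^tu^m\,d\tau=Gu(t')$ for $0\le t'\le t$. If $u(t_0)\in L^{1+m}\cap H^{-s}$, the contraction property shows that $u(t_0+\cdot)$ is the gradient flow starting from $u(t_0)$. Comparison with the rescaled solutions $\lambda u(\lambda^{m-1}t)$, $\lambda\ge1$, gives the B\'enilan--Crandall property:
\begin{equation}\label{BC}
t\mapsto t^{-\frac1{1-m}}u(t)\quad\text{is nonincreasing.}
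\end{equation}

\begin{defi}
A \emph{profile} is a positive function $U\in L^2\cap L^\infty$ with $U=G(U^p)$. It is a \emph{ground state} if its Morse index is one, that is, if the largest subspace of $H^s$ on which $\E(v,v)-p\int U^{p-1}v^2$ is negative definite has dimension one.
\end{defi}

If $p<p_s$, every nontrivial nonnegative weak solution of \eqref{LE} in $H^s$ is a profile, by Lemma \ref{boot}(a). Each profile generates the separable solution $\lambda(t)U^p$, where
\[
\lambda(t)=\big((1-m)(T-t)\big)^{\frac1{1-m}} .
\]

\subsection{Main results}

\begin{thm}[Uniqueness and nondegeneracy of the ground state]\label{thmA}
Let $N\ge3$, $0<s<1$ and $p>1$. Profiles exist if and only if $p<p_s$. In that case:
\begin{enumerate}
\item[(i)] Up to isometries there is exactly one ground state $U_*$. The nonnegative extremals of \eqref{PS} are the positive multiples of its translates.
\item[(ii)] The solutions $w\in H^s$ of $(-\Delta)^sw=pU_*^{p-1}w$ form the $N$-dimensional space of derivatives of $U_*$ along Killing fields.
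\item[(iii)] There is $s_*=s_*(N,p)<1$ such that, if $s\ge s_*$, every profile is a ground state.
\end{enumerate}
\end{thm}

\begin{thm}[Global Harnack principle and its range]\label{thmB}
Let $N\ge3$ and $0<s,m<1$. Let $u$ be the minimal WDS with datum satisfying \eqref{data}. Then $0<T<\infty$, and $u^m(t)\asymp\Phi$ for each $t\in(0,T)$. Moreover:
\begin{enumerate}
\item[(i)] If $m>m_s$, then for each $t_0\in(0,T)$ there are $c,C>0$ such that
\[
c\,(T-t)^{\frac m{1-m}}\Phi(x)\le u^m(t,x)\le C\,(T-t)^{\frac m{1-m}}\Phi(x)\qquad\text{in }[t_0,T)\times\hn .
\]
\item[(ii)] If $m\le m_s$, then $(T-t)^{-\frac1{1-m}}\|u(t)\|_\infty\to\infty$ as $t\to T$.
\end{enumerate}
\end{thm}

\begin{thm}[Convergence in relative error]\label{thmC}
In the setting of Theorem \ref{thmB}, let $m>m_s$. There exist a profile $U$, radial about some point, and $\gamma,C>0$ such that for $t$ close to $T$
\begin{equation}\label{relerr}
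\left\|\frac{u(t)}{\lambda(t)U^p}-1\right\|_\infty\le C\,|\log(T-t)|^{-\gamma}.
\end{equation}
If $U$ is a ground state, the right-hand side can be replaced by $C(T-t)^\gamma$. This is the case for all data if $s\ge s_*$. For any $s$, it is the case if $u_0\in L^{1+m}$ and $\|u_0\|_{1+m}^2\le(S+\delta)\|u_0\|_{H^{-s}}^2$, where $\delta=\delta(N,s,m)>0$.
\end{thm}

\begin{rem}
We do not know whether profiles of Morse index larger than one exist when $s<s_*$. Theorems \ref{thmB} and \ref{thmC} hold regardless of the answer. The proof of Theorem \ref{thmA} needs $N\ge3$, because the function $\omega$ in \eqref{omega} is decreasing when $N=2$.
\end{rem}

\section{Fundamental estimates for weak dual solutions}

By a half-space $\Sigma$ we mean an open region bounded by a totally geodesic hyperplane, and $\sigma$ denotes the reflection in $\partial\Sigma$. The Dirichlet heat kernel of $\Sigma$ is obtained by odd reflection. Hence $G_\Sigma=(-\Delta_\Sigma)^{-s}$ has the positive kernel $g(d(x,y))-g(d(x,\sigma y))$, and
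\begin{equation}\label{odd}
Gf-(Gf)\circ\sigma=G_\Sigma(f-f\circ\sigma)\quad\text{in }\Sigma .
\end{equation}
All comparisons in this section rest on the classical domination principle.

\begin{lem}\label{dom}
Let $\Sigma$ be a half-space or $\hn$, and let $\zeta_+\in L^2(\Sigma)$. If $G_\Sigma\zeta_+\le G_\Sigma\zeta_-$ a.e.\ on $\{\zeta>0\}$, then the same holds a.e.\ in $\Sigma$.
\end{lem}

\begin{proof}
Take $\psi_k\in L^2$ with $0\le\psi_k\uparrow\zeta_-$, and put $w_k=(G_\Sigma(\zeta_+-\psi_k))_+$. The form $\E_\Sigma$ of $(-\Delta_\Sigma)^s$ is a Dirichlet form, so
\[
\E_\Sigma(w_k,w_k)\le\int(\zeta_+-\psi_k)w_k\le\int\zeta_+w_k .
\]
The last term tends to zero by dominated convergence. By the spectral gap, $w_k\to0$ in $L^2$.
\end{proof}

\begin{prop}[Instantaneous formation of the tail]\label{tail}
Under \eqref{data} one has $0<T\le C\|u_0\|_q^{1-m}$, with $C=C(N,s,m,q)$. Moreover $u^m(t)\asymp\Phi$ for each $t\in(0,T)$.
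\end{prop}

\begin{proof}
Write $u_0=\varphi+\psi$ with $\varphi,\psi\ge0$ and $\varphi\in L^\infty_c$. We first show that
\begin{equation}\label{loc}
Gu(t)\le G\varphi\qquad\text{for }t> C\|\psi\|_q^{1-m}.
\end{equation}
By Lemma \ref{green}(b), $G:L^q\to L^{pq}$ is bounded. If $\|\psi\|_q$ is small, the increasing iteration $W_0=0$, $W_{k+1}=G(\psi+W_k^p)$ is therefore bounded in $L^{pq}$. If $W$ is its limit, then $\phi=\psi+W^p$ satisfies $G\phi=W\le\phi^m$. By scaling, for every $\psi$ there is $\phi\in L^q$ with
\[
\phi\ge\psi,\qquad G\phi\le L\phi^m,\qquad L=C\|\psi\|_q^{1-m}.
\]
We may assume $L>0$. Define $\theta_0=1$, $\theta_k+hL^{-1}\theta_k^m=\theta_{k-1}$ and $\bar f_k=\varphi+\theta_k\phi$. Then $G\bar f_k+h\bar f_k^m\ge G\bar f_{k-1}$.

Let $f_k=J_h^k(\min\{u_0,n\}\chi_{B_n})$. If $Gf_{k-1}\le G\bar f_{k-1}$, then \eqref{res} gives $Gf_k\le G\bar f_k$ on $\{f_k>\bar f_k\}$, hence everywhere by Lemma \ref{dom}. By induction this holds for all $k$. As $h\to0$, the $\theta_k$ approximate the solution of $L\theta'=-\theta^m$, which vanishes at time $L/(1-m)$. Letting $n\to\infty$ proves \eqref{loc}.

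The choice $\varphi=0$ gives the upper bound for $T$. Also $T>0$, by continuity in time of the approximating flows. Since $\|\psi\|_q$ can be made arbitrarily small, \eqref{loc} gives $Gu(t)\le C(t)\Phi$ for every $t>0$. By \eqref{BC}, for $0<t<T$,
\begin{equation}\label{twosided}
c\,t\,u^m(t)\le Gu(t/2),\qquad Gu(t)=\int_t^Tu^m\,d\tau\le(T/t)^{\frac m{1-m}}(T-t)\,u^m(t).
\end{equation}
The first inequality gives $u^m(t)\le C(t)\Phi$. The second, with Lemma \ref{green}(a), gives $u^m(t)\ge c(t)\Phi$.
\end{proof}

For compactly supported data, the reflection inequality below holds at time zero. In general it must be created by the equation, and this is the main point of the proof.

\begin{prop}[Eventual reflection monotonicity]\label{reflection}
Under \eqref{data} there are $t_1\in(T/2,T)$ and $R_0>0$ such that
\begin{equation}\label{mono}
Gu(t,x)\le Gu(t,y)\qquad\text{whenever }t\ge t_1\text{ and }|x|\ge|y|+2R_0 .
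\end{equation}
\end{prop}

\begin{proof}
Let $\Sigma$ be a half-space containing $B_R$, with $R\ge2$. The constants $c,C$ below are independent of $\Sigma$ and $R$.

\smallskip\noindent\textbf{Step 1: an interpolation inequality.}
Put $\Psi_1=G_\Sigma\chi$ and $\Psi_2=G_\Sigma(\Phi^{p-\kappa})$. We claim that, for some $\eta\in(0,1)$,
\begin{equation}\label{interp}
\Psi_2\le C\,\Psi_1^{\eta}\,\Phi^{(1-\kappa)(1-\eta)}\quad\text{in }\Sigma .
\end{equation}
Let $\delta_x=d(x,\partial\Sigma)$ and $\bar\delta=\min\{1,\delta_x\}$. For $x,y\in\Sigma$,
\[
\cosh d(x,\sigma y)=\cosh d(x,y)+2\sinh\delta_x\sinh\delta_y .
\]
Since $\delta_y\ge1$ on $B_1$, the derivative bound in Lemma \ref{green}(a) gives $\Psi_1\ge c\,\bar\delta e^{-(N+2)|x|}\ge c\,\bar\delta\,\Phi^4$.

Next, $\Psi_2\le C\Phi$ by Lemma \ref{green}(d). Also $\Psi_2\le C\bar\delta^s$, by Lemma \ref{green}(c) applied to the odd extension of $\Phi^{p-\kappa}|_\Sigma$. Hence $\Psi_2\le C\bar\delta^\eta\Phi^{1-\eta/s}$ for $\eta\le s$. This gives \eqref{interp} once $\eta$ is so small that $1-\eta/s\ge4\eta+(1-\kappa)(1-\eta)$.

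\smallskip\noindent\textbf{Step 2: bounds for the scheme.}
Let $f_0=u(T/2)$ and $f_k=J_h^kf_0$. By Proposition \ref{tail}, $c_0\Phi^p\le f_0\le C_0\Phi^p$. For $\theta\ge0$, equation \eqref{res} shows that $\theta\Phi^p=J_h(\theta\Phi^p+h\theta^m\chi)$. Since $\chi\le C\Phi^p$, comparison yields
\[
(c_0-Ckh)_+\Phi^p\le f_k\le C_0\Phi^p .
\]
Fix $\ell>0$ with $C\ell\le c_0/2$. Put $t_1=T/2+\ell$, which is less than $T$ because $u(t_1)\ne0$. Let $h=\ell/n$.

For $x\in\Sigma$ we have $|\sigma x|\ge\max\{|x|,R\}$. Thus $f_k\circ\sigma\le\varepsilon_R\Phi^{p-\kappa}$ in $\Sigma$, where $\varepsilon_R\to0$ as $R\to\infty$. Put $d_k=f_k-f_k\circ\sigma$ and $w_k=G_\Sigma d_k$. There is $\beta>0$ such that $d_k\ge\beta$ on $B_1$ for all $k\le n$ and all large $R$. By \eqref{res} and \eqref{odd},
\begin{equation}\label{wk}
w_k=w_{k-1}+h\big((f_k\circ\sigma)^m-f_k^m\big).
\end{equation}

\smallskip\noindent\textbf{Step 3: a lower barrier.}
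Let $\alpha_0=\varepsilon_R$ and $\alpha_k+hc_1\alpha_k^{1-\eta}=\alpha_{k-1}$, with $c_1>0$ to be chosen. Set
\[
\underline d_k=\beta\Big(1-\frac kn\Big)\chi-\alpha_k\Phi^{p-\kappa},\qquad \underline w_k=G_\Sigma\underline d_k=\beta\Big(1-\frac kn\Big)\Psi_1-\alpha_k\Psi_2 .
\]
Then $d_0\ge\underline d_0$, so $w_0\ge\underline w_0$. Suppose that $w_{k-1}\ge\underline w_{k-1}$.

The set $\{d_k<\underline d_k\}$ does not meet $B_1$, so on this set $d_k<-\alpha_k\Phi^{p-\kappa}$. Both $f_k$ and $f_k\circ\sigma$ are at most $C\Phi^p$ in $\Sigma$. By concavity of the $m$-th power, $(f_k\circ\sigma)^m-f_k^m\ge c\,\alpha_k\Phi^{1-\kappa}$ on this set. There, \eqref{wk} gives
\[
\frac{w_k-\underline w_k}h\ge\frac\beta\ell\Psi_1+c\,\alpha_k\Phi^{1-\kappa}-c_1\alpha_k^{1-\eta}\Psi_2 .
\]
Use $X+Y\ge X^\eta Y^{1-\eta}$ on the first two terms. By \eqref{interp}, the right-hand side is nonnegative if $c_1$ is small, independently of $\Sigma$. Lemma \ref{dom} then gives $w_k\ge\underline w_k$ in all of $\Sigma$.

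In particular $w_n\ge-\alpha_n\Psi_2$. As $n\to\infty$, $\alpha_n\to(\varepsilon_R^\eta-c_1\eta\ell)_+^{1/\eta}$, which is zero if $R\ge R_0$ with $R_0$ large. Hence $Gu(t_1)\ge(Gu(t_1))\circ\sigma$ in $\Sigma$.

\smallskip\noindent\textbf{Step 4: conclusion.}
Restart the scheme at $t_1$. By \eqref{wk}, $w_k\ge w_{k-1}$ on $\{d_k<0\}$. Lemma \ref{dom} therefore propagates the inequality $w_k\ge0$, and $Gu(t)\ge(Gu(t))\circ\sigma$ in $\Sigma$ for all $t\ge t_1$.

If $|x|\ge|y|+2R_0$, the bisector of $x$ and $y$ is at distance at least $R_0$ from $o$, and $y$ lies on the same side as $o$. Reflection in this bisector gives \eqref{mono}.
\end{proof}

\section{Stationary profiles. Proof of uniqueness and nondegeneracy}

In this section we allow $s=1$, since we shall deform $s$ to this value. We write $f=U^p$.

\subsection{Symmetry and the dilation identity}

\begin{lem}\label{sym}
Every profile is radial and strictly decreasing about some point. It belongs to $C^1$, has bounded gradient, and satisfies $U\asymp\Phi$.
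\end{lem}

\begin{proof}
The regularity follows by iterating Lemma \ref{green}(c). Since $U\in L^2$, it follows that $U\to0$ at infinity. Let $\ell$ be a unit speed geodesic with $\ell(0)$ a maximum point of $U$. Let $\Sigma_a$ be the half-space orthogonal to $\ell$ at $\ell(a)$ that contains $\ell((-\infty,a))$, and let $\sigma_a$ be the reflection.

Put $w=(U\circ\sigma_a-U)_+\chi_{\Sigma_a}$. By \eqref{odd}, $w\le pG((U\circ\sigma_a)^{p-1}w)$. For a large fixed $\bar q$, Lemma \ref{green}(b) and H\"older's inequality give
\[
\|w\|_2\le C\,\|U^{p-1}\|_{L^{\bar q}(\sigma_a\{w>0\})}\,\|w\|_2 .
\]
Hence $w=0$ for large $a$. Let $(a_0,\infty)$ be the maximal interval on which $w=0$; $a_0$ is finite because $U\to0$ at infinity.

For $a\ge a_0$, \eqref{odd} shows that either $U\equiv U\circ\sigma_a$ or $U>U\circ\sigma_a$ in $\Sigma_a$. If the second alternative held at $a_0$, the $L^{\bar q}$ norm above would tend to zero as $a\to a_0$, contradicting maximality. So $U$ is symmetric under $\sigma_{a_0}$. It is not symmetric under any other $\sigma_a$, since it would then be periodic along $\ell$. Thus $U\circ\ell$ is strictly decreasing on $[a_0,\infty)$, and $a_0=0$. As $\ell$ is arbitrary, $U$ is radial and decreasing about $\ell(0)$. Finally, $U\asymp\Phi$ by Lemmas \ref{boot}(b) and \ref{green}(a).
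\end{proof}

For the rest of this section, profiles are centred at $o$. On radial functions define
\[
Dv=rv'+bv,\qquad b=\tfrac12+\rho\,r\coth r .
\]
The function $b$ is strictly increasing, with $b(0)=N/2$. Conjugation by $\sinh^\rho r$ turns $D$ into $r\partial_r+\frac12$. It turns $-\Delta$ into $-\partial_r^2+W$, where $W=\rho^2+\rho(\rho-1)\sinh^{-2}r$. Therefore $D$ is skew-symmetric and
\begin{equation}\label{omega}
[-\Delta,D]=-2\Delta-\omega,\qquad \omega=2W+rW'=2\rho^2-2\rho(\rho-1)\,\frac{r\cosh r-\sinh r}{\sinh^3r}.
\end{equation}
The last quotient decreases from $1/3$ to $0$, because the quotient of the derivatives, $2r/(3\sinh2r)$, does so. Since $\rho\ge1$, \emph{the function $\omega$ is positive, bounded and nondecreasing.} Define the bounded operator on $L^2$
\[
Z=\frac1{\Gamma(s)}\int_0^\infty\!\!\int_0^\infty(t+\tau)^{s-1}P_t\,\omega\,P_\tau\,d\tau\,dt .
\]

\begin{lem}\label{dil}
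Every profile satisfies
\begin{equation}\label{DU}
DU=G(Df)+2sU-Zf,
\end{equation}
and
\begin{equation}\label{poho}
\Big(2s-N\frac{p-1}{p+1}\Big)\int U^{p+1}=\frac{p-1}{p+1}\int(2b-N)U^{p+1}+\langle f,Zf\rangle .
\end{equation}
In particular, there are no profiles if $p\ge p_s$.
\end{lem}

\begin{proof}
For radial $\psi\in C_c^\infty$, \eqref{omega} and Duhamel's formula give
\[
DP_t\psi=P_tD\psi-2t\Delta P_t\psi-\int_0^tP_{t-\tau}\,\omega P_\tau\psi\,d\tau .
\]
Integrating against $t^{s-1}/\Gamma(s)$, we get $DG\psi=GD\psi+2sG\psi-Z\psi$ in distributions.

Now $f'$ is bounded. Moreover $\int(1+r^2)|f'|<\infty$, because $f$ is monotone and $f\le C\Phi^p$. Hence $f',Df\in L^2$. Approximating $f$ in the graph norm of $D$ proves \eqref{DU}.

Integration by parts gives $\langle f,DU\rangle=-\langle U,Df\rangle=\frac{p-1}{p+1}\int bU^{p+1}$. Pairing \eqref{DU} with $f$ yields \eqref{poho}, whose right-hand side is positive.
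\end{proof}

\subsection{An oscillation lemma}
Let $\C$ be the set of radial functions $h$ for which there is $r_0\in[0,\infty]$ with $h\ge0$ for $r<r_0$ and $h\le0$ for $r>r_0$. This set is closed under $L^2$ convergence.

For a radial nonincreasing $V\ge0$, $V\not\equiv0$, that is continuous and vanishes at infinity, the operator $V^{1/2}GV^{1/2}$ is compact on $L^2$. We denote by $\mu_1(V)<\mu_2(V)\le\dots$ the eigenvalues of $w=\mu G(Vw)$ on radial functions.

\begin{lem}\label{shooting}
Let $s<1$, and let $V$ as above be Lipschitz with compact support. Let $\phi$ be radial and bounded, with $\phi=c+G(V\phi)$ for a constant $c$. If $\phi(o)=0$, then $\phi\equiv0$.
\end{lem}

\begin{proof}
By Lemma \ref{green}(c), $\phi\in C^1$, so $h=V\phi$ is Lipschitz. Suppose that $h\ne0$, and let $v=(\lambda-\Delta)^{-1}h$ with $\lambda>0$. Multiplying the radial equation by $v'$ gives
\[
\int_0^\infty hv'\,dr=-\frac\lambda2v(0)^2-2\rho\int_0^\infty(v')^2\coth r\,dr<0 .
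\]
The left-hand side equals $-h(0)v(0)-\int_0^\infty h'v\,dr$. We may therefore integrate in $\lambda$, using $G=\frac{\sin\pi s}\pi\int_0^\infty\lambda^{-s}(\lambda-\Delta)^{-1}d\lambda$, and obtain $\int_0^\infty h\phi'\,dr<0$.

On the other hand, $\phi(o)=0$ gives $\int_0^\infty h\phi'\,dr=-\frac12\int_0^\infty V'\phi^2\,dr\ge0$. So $h=0$, and $\phi=c=0$.
\end{proof}

\begin{lem}\label{osc}
Let $U$ be a profile and $V=U^{p-1}$. There is a nonzero $w\in\C\cap L^2$ with $w=\mu_2(V)\,G(Vw)$.
\end{lem}

\begin{proof}
For $s=1$ this is Sturm's theorem, so let $s<1$. It suffices to treat the Lipschitz, compactly supported weights $V_n=(V-1/n)_+$. Indeed, $V_n^{1/2}GV_n^{1/2}\to V^{1/2}GV^{1/2}$ in norm, so normalized eigenfunctions converge along a subsequence, and $\C$ is closed. We write $V$ for $V_n$.

For $\mu\in(\mu_1,\mu_2)$, let $\phi_\mu$ be the radial solution of
\[
\phi_\mu=-1+\mu\,G(V\phi_\mu),
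\]
given by the spectral theorem in $L^2(V)$. By Lemma \ref{green}(b),(c), it is bounded and continuous, and it depends continuously on $\mu$ in the uniform norm. As $\mu\downarrow\mu_1$, $(\mu-\mu_1)\phi_\mu$ tends to a positive first eigenfunction. By Lemma \ref{shooting}, $\phi_\mu(o)$ never vanishes. Hence $\phi_\mu(o)>0$ on the whole interval.

We claim that $\phi_\mu\in\C$. We use the extension to $\hn\times\{y\ge0\}$ of \cite{ST,BGS}. For $v\in H^s$ it is the function
\[
\tilde v(\cdot,y)=\frac{y^{2s}}{4^s\Gamma(s)}\int_0^\infty e^{-y^2/4t}\,P_tv\,\frac{dt}{t^{1+s}} .
\]
For a constant $d_s>0$ and all compactly supported $\zeta$ of finite weighted energy,
\[
d_s\iint y^{1-2s}\nabla\tilde v\cdot\nabla\zeta=\E(v,\zeta(\cdot,0)),\qquad
\E(\zeta(\cdot,0),\zeta(\cdot,0))\le d_s\iint y^{1-2s}|\nabla\zeta|^2 .
\]
Take $v=\phi_\mu+1$ and $\tilde\phi=\tilde v-1$. This is a continuous function on the quadrant $\{r\ge0,\ y\ge0\}$, and it tends to $-1$ at infinity. In particular, all components of $\{\tilde\phi>0\}$ are bounded.

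Suppose that $\phi_\mu(r_1)<0<\phi_\mu(r_2)$ with $r_1<r_2$. If $(0,0)$ and $(r_2,0)$ lie in the same component of $\{\tilde\phi>0\}$, an arc joining them in that component separates $(r_1,0)$ from infinity. The component of $\{\tilde\phi<0\}$ containing $(r_1,0)$ is then bounded. So in every case there are two distinct bounded nodal components $\Omega_1,\Omega_2$ that meet $\{y=0\}$.

The functions $\zeta_i=\tilde\phi\chi_{\Omega_i}$ have disjoint supports up to null sets. Testing with them gives $d_s\iint y^{1-2s}|\nabla\zeta_i|^2=\mu\int V\zeta_i(\cdot,0)^2$. Thus $\E(\xi,\xi)\le\mu\int V\xi^2$ on the two-dimensional span of their traces. This contradicts $\mu<\mu_2$ and proves the claim.

Finally, let $\mu\uparrow\mu_2$. Suppose that the constant $1$ were orthogonal in $L^2(V)$ to the eigenspace of $\mu_2$. Then $\phi_\mu$ would converge to a solution of $\phi=-1+\mu_2G(V\phi)$. Nonzero eigenfunctions do not vanish at $o$, by Lemma \ref{shooting}. Adding a suitable one to $\phi$ would give a solution that vanishes at $o$, contradicting the same lemma. Hence $(\mu_2-\mu)\phi_\mu$ converges uniformly to a nonzero eigenfunction, which belongs to $\C$.
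\end{proof}

\subsection{The sign of the curvature term}

\begin{prop}\label{nondeg}
For every profile, $\mu_2(U^{p-1})\ne p$.
\end{prop}

\begin{proof}
Otherwise Lemma \ref{osc} gives a nonzero $w\in\C$ with $w=Gh$, where $h=pU^{p-1}w\in\C$. Both functions are continuous and vanish at infinity. We have $\langle h,U\rangle=\langle w,f\rangle$ by symmetry of $G$, and $\langle h,U\rangle=p\langle w,f\rangle$ by the definition of $h$. Hence
\begin{equation}\label{orth}
\langle h,U\rangle=\langle w,f\rangle=0 .
\end{equation}
Pair \eqref{DU} with $h$. Since $pU^{p-1}DU-Df=(p-1)bf$, we obtain
\begin{equation}\label{key}
(p-1)\int b\,wf+\langle h,Zf\rangle=0 .
\end{equation}
By \eqref{orth}, $w$ changes sign at some $r_0\in(0,\infty)$, and $\int bwf=\int(b-b(r_0))wf<0$. It therefore suffices to prove that $\langle h,Zf\rangle\le0$.

\smallskip\noindent\textbf{Step 1: $h_t:=P_th$ belongs to $\C$.}
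Let $v=(\lambda-\Delta)^{-1}h$, and suppose that $v(r_1)<0<v(r_2)$ with $r_1<r_2$. The function $v$ has a negative minimum in the nodal interval of $r_1$, where $h<0$. It has a positive maximum in the nodal interval of $r_2$, where $h>0$. This contradicts $h\in\C$. So $v\in\C$, and the exponential formula gives $h_t\in\C$. Let $r_t\in[0,\infty]$ be a corresponding radius.

\smallskip\noindent\textbf{Step 2: a maximum principle in time.}
Put
\[
j(t)=\langle h_t,f\rangle,\qquad I(t)=\int_t^\infty\tau^{s-1}j(\tau)\,d\tau .
\]
We claim that $I\le0$. We have $I(\infty)=0$, and $I(0)=\Gamma(s)\langle h,U\rangle=0$. If the claim fails, $I$ has a positive maximum at some $t_0\in(0,\infty)$, and $j(t_0)=0$.

Thus $h_{t_0}\in\C$ is orthogonal to $f$. Since $U/f$ is increasing, this implies
\begin{equation}\label{neg}
\langle h_{t_0},U\rangle\le0 .
\end{equation}
On the other hand, $\eta(\tau)=(\tau/(\tau-t_0))^{1-s}$ is nonincreasing on $(t_0,\infty)$ and tends to $1$. Integrating by parts,
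\[
\Gamma(s)\langle h_{t_0},U\rangle=\int_{t_0}^\infty(\tau-t_0)^{s-1}j(\tau)\,d\tau
=I(t_0)+\int_{t_0}^\infty\big(I(t_0)-I(\tau)\big)|\eta'(\tau)|\,d\tau>0 .
\]
This contradicts \eqref{neg}.

\smallskip\noindent\textbf{Step 3: conclusion.}
Let $\xi_t=\int_0^\infty(t+\tau)^{s-1}P_\tau f\,d\tau$. Then $\xi_t>0$ and $\langle h_t,\xi_t\rangle=I(t)$. Since $\omega$ is nondecreasing, $(\omega-\omega(r_t))h_t\le0$. Since $\omega$ is positive, it follows that
\[
\langle h_t,\omega\xi_t\rangle\le\omega(r_t)I(t)\le0 .
\]
Hence $\Gamma(s)\langle h,Zf\rangle=\int_0^\infty\langle h_t,\omega\xi_t\rangle\,dt\le0$, contradicting \eqref{key}.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
Nonexistence for $p\ge p_s$ is part of Lemma \ref{dil}. Fix $s_0\in(0,1)$ with $p<p_{s_0}$. Let $X$ be the space of radial functions in $L^2\cap L^\infty$, and put
\[
\mathcal S=\{(s,U)\in[s_0,1]\times X:\ U\text{ is a profile for }s\}.
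\]

\noindent\textbf{Step 1: $\mathcal S$ is compact.}
All constants in this step are uniform on $\mathcal S$. Evaluating $U=Gf$ at $r=1$ and using monotonicity gives, for $R\ge1$,
\[
U(1)\ge c_R\int_{B_R}U^p\ge c_R'U(1)^p,\qquad U(1)\ge U(R)^p\,(G\chi_{B_R})(1).
\]
So $U(1)\le C$ and $\int_{B_R}U^p\le C_R$. Since $P_t1=1$, $(G\chi_{B_R})(1)\to\infty$ uniformly in $s$ as $R\to\infty$. Hence $U(R)\to0$ uniformly.

Fix $a\in(1,2)$ with $1-1/a<2s_0/N$. By Lemma \ref{green}(b),
\[
\|U\|_a\le C\int_{B_R}U^p+C\,U(R)^{p-1}\|U\|_a .
\]
Taking $R$ large gives $\|U\|_a\le C$, and so $U(r)\le C|B_r|^{-1/a}$.

Let $E=\int U^{p+1}$. We have $2b-N\le C\min\{r^2,r\}$. Also, since $\omega$ is bounded,
\[
\langle f,Zf\rangle\le C\langle f,(-\Delta)^{-1-s}f\rangle\le C\|U\|_2^2 .
\]
Split the integrals on the right of \eqref{poho} into $B_\varepsilon$ and its complement. This gives
\[
E\le C\varepsilon^2E+CE^{2/(p+1)}+C_\varepsilon ,
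\]
and so $E\le C$. Thus $U$ is bounded in $L^2$, in $L^\infty$ by Lemma \ref{boot}(a), and in $C^{s_0}$ by Lemma \ref{green}(c).

Any sequence in $\mathcal S$ therefore has a subsequence along which $s$ converges, $U$ converges uniformly, and $U^p$ converges in $X$. The map $s\mapsto G_s$ is norm continuous on $X$, so $U$ converges in $X$. The limit is nonzero, since $\|U\|_2\le\rho^{-2s}\|U\|_\infty^{p-1}\|U\|_2$.

\smallskip\noindent\textbf{Step 2: continuation.}
The eigenvalue $\mu_2=\mu_2(U^{p-1})$ is continuous on $\mathcal S$. By Proposition \ref{nondeg}, the set
\[
\mathcal S_1=\{\mu_2\ge p\}=\{\mu_2>p\}
\]
is both open and closed in $\mathcal S$.

On $\mathcal S_1$ we have $\mu_1=1<p<\mu_2$, so $v\mapsto v-pG_s(U^{p-1}v)$ is injective on $X$. It is a compact perturbation of the identity, hence invertible. Apply the implicit function theorem to $v-G_s(v_+^p)$, whose nonzero zeros are profiles. It shows that the projection $\mathcal S_1\to[s_0,1]$ is a local homeomorphism. By compactness it is a finite covering.

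For $s=1$, the theorem of \cite{MS} states that $-\Delta U=U^p$ has exactly one positive solution in $H^1(\hn)$ up to isometries. Hence $\mathcal S_1$ has at most one point over each $s$.

\smallskip\noindent\textbf{Step 3: proof of (i) and (iii).}
The rearrangement inequality on $\hn$ \cite[Chapter 7]{Ba} gives $\langle v,P_tv\rangle\le\langle v^*,P_tv^*\rangle$, where $v^*$ is the radially nonincreasing rearrangement of $|v|$. Hence $\E(v^*,v^*)\le\E(v,v)$. Bounded sets of nonnegative radially nonincreasing functions in $H^s$ are precompact in $L^{p+1}$, by Rellich's theorem and the bound $v\le C|B_r|^{-1/2}$. So \eqref{PS} has a nonnegative extremal.

Every such extremal is a multiple of a profile $U$. Its second variation shows that $\E(v,v)\ge p\int U^{p-1}v^2$ whenever $\int U^pv=0$. So $U$ is a ground state. Every ground state, once centred, lies in $\mathcal S_1$. With Step 2, this proves (i).

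The compact set $\mathcal S\setminus\mathcal S_1$ has no point over $s=1$, and this proves (iii). For fixed $s$, compactness and (i) also give $\delta>0$ such that
\begin{equation}\label{gap}
\E(U,U)>(S+\delta)\|U\|_{p+1}^2\qquad\text{for every profile that is not a ground state.}
\end{equation}

\noindent\textbf{Step 4: proof of (ii).}
Use polar coordinates $(r,\theta)$. The derivatives of $U_*$ along Killing fields are the functions $w_e=U_*'(r)\,e\cdot\theta$, $e\in\mathbb R^N$. They solve $w=pG(U_*^{p-1}w)$ and belong to $H^s$, since $f'\in L^2$.

Let $w$ be any solution. After subtracting some $w_e$, we may assume that $w$ is orthogonal in $L^2$ to all of them. Let $\Sigma=\{e\cdot\theta<0\}$. Both $w-w\circ\sigma$ and $w_e$ solve $v=pG_\Sigma(U_*^{p-1}v)$ in $\Sigma$, and $w_e>0$ there. Since the kernel of $G_\Sigma$ is positive, the Perron--Frobenius argument shows that $w-w\circ\sigma$ is a multiple of $w_e$. By orthogonality it vanishes. As $e$ is arbitrary, $w$ is radial. Since $\mu_1<p<\mu_2$, we conclude that $w=0$. \qed

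\section{Behaviour near extinction. Proof of the asymptotic results}

Let $u$ be as in Theorem \ref{thmB}, and set
\[
\tau=\frac1{1-m}\log\frac T{T-t},\qquad f(\tau)=\frac{u(t)}{\lambda(t)},\qquad F=Gf .
\]
Let $\tau_1$ correspond to the time $t_1$ of Proposition \ref{reflection}. We work on $\tau\ge\tau_1$, where $u$ is a gradient flow. By \eqref{flow}, $F'=F-f^m$. Since $t_1>T/2$, \eqref{BC} shows that $e^{-2\tau}f(\tau)$ is nonincreasing. Integrating $(e^{-\tau}F)'=-e^{-\tau}f^m$ therefore gives, for $h>0$ and $\tau-h\ge\tau_1$,
\begin{equation}\label{taub}
\frac{e^{-h}}h\big(F(\tau)-e^{-h}F(\tau+h)\big)\le f^m(\tau)\le\frac{e^h}h\big(e^hF(\tau-h)-F(\tau)\big).
\end{equation}
From \eqref{twosided} and \eqref{taub} we also have
\begin{equation}\label{iter}
cF(\tau)\le f^m(\tau)\le CF(\tau-1),\qquad F(\tau)\le C\,G\big(F(\tau-1)^p\big).
\end{equation}

\subsection{Proof of Theorem \ref{thmB}}
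The first lemma is the energy argument of \cite{BH}, in the dual form used in \cite{BBG}. Put $\F[f]=\frac1{1+m}\int f^{1+m}-\frac12\langle f,Gf\rangle$.

\begin{lem}\label{energy}
The quotient $\|u\|_{1+m}/\|u\|_{H^{-s}}$ is nonincreasing along gradient flows. The norms $\|F(\tau)\|_{H^s}$ and $\|f(\tau)\|_{1+m}$ are bounded, and
\[
\frac d{d\tau}\F[f]=-\|F'\|_{H^s}^2,\qquad\int_{\tau_1}^\infty\|F'\|_{H^s}^2\,d\tau<\infty .
\]
\end{lem}

\begin{proof}
Let $E=\int u^{1+m}$ and $Y=\|u\|_{H^{-s}}^2$. By \eqref{flow}, $Y'=-2E$. Since $E=\E(u^m,Gu)$, the Cauchy--Schwarz inequality gives $E'\le-(1+m)E^2/Y$. So $Q=EY^{-(1+m)/2}$ is nonincreasing, and
\[
Y(t)^{\frac{1-m}2}=(1-m)\int_t^TQ\le Q(t_1)\lambda(t)^{1-m}.
\]
This gives the two bounds. The identity for $\F$ follows from \eqref{flow}. The integral is finite because $\F[f]\ge-\frac12\|F\|_{H^s}^2$.
\end{proof}

\begin{lem}\label{window}
There is an integer $k$ such that, for each $L$, there are $c,C>0$ with the following property. If $\tau_0\ge\tau_1$ and $\|F(\tau_0)\|_\infty\le L$, then
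\begin{equation}\label{ghp}
c\Phi\le F(\tau)\le C\Phi,\qquad c\Phi\le f^m(\tau)\le C\Phi
\end{equation}
for all $\tau\in[\tau_0+k,\tau_0+k+2]$.
\end{lem}

\begin{proof}
For $\tau'\in[\tau_0,\tau_0+2]$ we have $F(\tau')\le e^2L$. By \eqref{iter}, \eqref{mono} and Lemma \ref{energy}, Lemma \ref{boot}(b) applies to $F_j=F(\tau'+j)$. With \eqref{iter}, it gives the upper bounds.

Proposition \ref{tail}, applied from time $t$, gives $T-t\le C\|u(t)\|_q^{1-m}$. Equivalently, $\|f(\tau)\|_q\ge c$. Together with $f\le C\Phi^p$, this implies $\int_{B_R}f\ge c$ for a fixed $R$. The lower bounds follow from Lemma \ref{green}(a) and \eqref{iter}.
\end{proof}

For any function $U\ge0$ and $0<h\le\frac12$, \eqref{taub} implies the pointwise bound
\begin{equation}\label{taub2}
|f^m(\tau)-U|\le ChU+\frac Ch\sup_{|\tau'-\tau|\le1/2}|F(\tau')-U| .
\end{equation}

\begin{lem}\label{limit}
Let $\tau_n\to\infty$, and suppose that \eqref{ghp} holds on each $[\tau_n-1,\tau_n+1]$ with fixed constants. Then there is a profile $U$ such that, along a subsequence, $F(\tau_n)\to U$ in $L^2$ and $f^m(\tau_n)\to U$ uniformly.
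\end{lem}

\begin{proof}
On these intervals $F$ is bounded in $C^s$ and dominated by $C\Phi$. So a subsequence of $F(\tau_n)$ converges, uniformly and in $L^2$, to some $U\asymp\Phi$. By Lemma \ref{energy},
\[
\sup_{|\tau'-\tau_n|\le1}\|F(\tau')-U\|_2\to0 .
\]
The H\"older bound upgrades this to uniform convergence. Then \eqref{taub2} gives $f^m(\tau_n)\to U$ uniformly. Passing to the limit in $F=Gf$ shows that $U=G(U^p)$.
\end{proof}

We can now prove Theorem \ref{thmB}. Its first assertions are Proposition \ref{tail}.

Let $m>m_s$. By Lemma \ref{energy} and \eqref{PS}, $F$ is bounded in $L^{p+1}$. By \eqref{iter} and Lemma \ref{boot}(a), it is bounded in $L^\infty$ for large $\tau$. So Lemma \ref{window} gives \eqref{ghp} for all large $\tau$. On compact subintervals of $(0,T)$, the bounds in (i) follow from Proposition \ref{tail} and \eqref{BC}.

Let $m\le m_s$, and suppose that $\|f(\tau_n)\|_\infty$ is bounded for some $\tau_n\to\infty$. Then so is $\|F(\tau_n)\|_\infty$, by Lemmas \ref{energy} and \ref{green}(b). Lemmas \ref{window} and \ref{limit} produce a profile, contradicting Lemma \ref{dil}. This proves (ii). \qed

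\subsection{Proof of Theorem \ref{thmC}}
Let $m>m_s$, so that \eqref{ghp} holds for all large $\tau$. We shall use the following consequence of Lemma \ref{green}(d):
\begin{equation}\label{gain}
|v|\le C\varepsilon\,\Phi^{1-\kappa}\quad\Longrightarrow\quad G(\Phi^{p-1}|v|)\le C'\varepsilon\,\Phi .
\end{equation}

\begin{lem}\label{rel}
Let $U$ be a profile. There are $a,C>0$ such that, for all large $\tau$,
\[
\|f(\tau)/U^p-1\|_\infty\le C\sup_{|\tau'-\tau|\le1}\|F(\tau')-U\|_2^a .
\]
\end{lem}

\begin{proof}
For $|\tau'-\tau|\le1$, the function $F(\tau')-U$ is bounded in $C^s$ and dominated by $C\Phi$. Interpolation gives $|F(\tau')-U|\le C\varepsilon^4\Phi^{1-\kappa}$, where $\varepsilon$ is a fixed positive power of $\sup_{|\tau'-\tau|\le1}\|F(\tau')-U\|_2$. We may assume $\varepsilon\le\frac12$.

For $|\tau'-\tau|\le\frac12$, \eqref{taub2} with $h=\varepsilon^2$ gives $|f^m(\tau')-U|\le C\varepsilon^2\Phi^{1-\kappa}$. Since $|f-U^p|\le C\Phi^{p-1}|f^m-U|$, \eqref{gain} yields $|F(\tau')-U|\le C\varepsilon^2\Phi$. Applying \eqref{taub2} again, with $h=\varepsilon$, gives $|f^m(\tau)-U|\le C\varepsilon\Phi$.
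\end{proof}

\begin{lem}[\L ojasiewicz--Simon inequality]\label{LS}
Let $U$ be a profile. There are $\varepsilon_0,C>0$ and $\vartheta\in(0,\frac12]$ such that
\[
\big|\F[f]-\F[U^p]\big|^{1-\vartheta}\le C\|f^m-Gf\|_2\qquad\text{whenever }\|f/U^p-1\|_\infty\le\varepsilon_0 .
\]
If $U$ is a ground state, one can take $\vartheta=\frac12$.
\end{lem}

\begin{proof}
Write $f=U^p(1+\phi)$, and regard $\F$ as a function of $\phi$. Let $\nu$ be the finite measure with density $U^{p+1}$, and let $|\cdot|_\nu$ be the norm of $L^2(\nu)$. Put $K\phi=U^{-1}G(U^p\phi)$. This operator is symmetric in $L^2(\nu)$, and it is a contraction there and in $L^\infty$. The functional $\F$ is analytic near $0$ in $L^\infty$, with $L^2(\nu)$-gradient
\[
\M(\phi)=(1+\phi)^m-K(1+\phi)=\frac{f^m-Gf}U .
\]
In particular $|\M(\phi)|_\nu\le C\|f^m-Gf\|_2$.

If $\phi_n$ is bounded in $L^\infty$, then $UK\phi_n$ is bounded in $C^s$ and dominated by $C\Phi$. So it converges uniformly along a subsequence, and by \eqref{gain} $K^2\phi_n$ converges in $L^\infty$ along that subsequence. Thus $K^2$ is compact, and $\M'(0)=m-K$ is Fredholm of index zero on $L^\infty$.

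Let $\mathcal N$ be its kernel, and let $\Pi$ be the $L^2(\nu)$-orthogonal projection onto $\mathcal N$. The operator $m-K+\Pi$ is injective, hence invertible on $L^\infty$. Its inverse is symmetric, so by duality and interpolation it is also bounded in $L^2(\nu)$. Consequently $\M+\Pi$ has an analytic local inverse $\Theta$ in $L^\infty$. Both $\M$ and $\Theta$ are Lipschitz for $|\cdot|_\nu$ on a small ball of $L^\infty$.

Put $\phi^*=\Theta(\Pi\phi)$. Since $\phi=\Theta(\M(\phi)+\Pi\phi)$,
\[
|\phi-\phi^*|_\nu+|\M(\phi^*)|_\nu\le C|\M(\phi)|_\nu,\qquad|\F(\phi)-\F(\phi^*)|\le C|\M(\phi)|_\nu^2 .
\]
The function $\F_0=\F\circ\Theta|_{\mathcal N}$ is analytic on a finite-dimensional space, and $|\nabla\F_0(\Pi\phi)|\le C|\M(\phi^*)|_\nu$. The classical \L ojasiewicz inequality $|\F_0-\F_0(0)|^{1-\vartheta}\le C|\nabla\F_0|$ now proves the first assertion.

If $U$ is a ground state, then $\dim\mathcal N=N$ by Theorem \ref{thmA}(ii). Let $U_y$ be the translate of $U$ centred at $y$, and let $\phi_y=U_y^p/U^p-1$. By \eqref{gain}, $y\mapsto\phi_y$ is continuous in $L^\infty$. Since $\M(\phi_y)=0$, we have $\phi_y=\Theta(\Pi\phi_y)$ for $y$ near the centre of $U$. So $y\mapsto\Pi\phi_y$ is continuous and injective there. By invariance of domain, its image is a neighbourhood of $0$ in $\mathcal N$. Hence $\F_0$ is constant near $0$, and $\vartheta=\frac12$ is admissible.
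\end{proof}

Let $\tau_n$ and $U$ be given by Lemma \ref{limit}. By dominated convergence, $\F[f(\tau_n)]\to\F[U^p]$. Hence
\[
e(\tau):=\F[f(\tau)]-\F[U^p]=\int_\tau^\infty\|F'\|_{H^s}^2\,d\tau' .
\]
If $e$ vanishes at some time, then $F\equiv U$ from then on. So assume $e>0$.

For $|\tau'-\tau|\le1$ we have $\|F(\tau')-F(\tau)\|_2\le Ce(\tau-1)^{1/2}$. By Lemma \ref{rel}, there is therefore $\delta_0>0$ such that Lemma \ref{LS} applies at all large times at which $\|F(\tau)-U\|_2\le\delta_0$. At almost every such time,
\begin{equation}\label{length}
-(e^\vartheta)'\ge c\|F'\|_2,\qquad -e'\ge c\,e^{2-2\vartheta}.
\end{equation}
Choose $n$ so large that $\|F(\tau_n)-U\|_2+e(\tau_n)^\vartheta/c<\delta_0$. The first inequality in \eqref{length} shows that $F$ stays in this neighbourhood of $U$ for all $\tau\ge\tau_n$, and that
\[
\|F(\tau)-U\|_2\le Ce(\tau)^\vartheta .
\]
By the second inequality, $e$ decays like a negative power of $\tau$ if $\vartheta<\frac12$, and exponentially if $\vartheta=\frac12$. Lemma \ref{rel} now gives \eqref{relerr} and its improvement for ground states. The symmetry of $U$ is Lemma \ref{sym}.

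If $s\ge s_*$, then $U$ is a ground state by Theorem \ref{thmA}(iii). If $\|u_0\|_{1+m}^2\le(S+\delta)\|u_0\|_{H^{-s}}^2$, Lemma \ref{energy} gives
\[
\frac{\E(U,U)}{\|U\|_{p+1}^2}=\frac{\|U^p\|_{1+m}^2}{\|U^p\|_{H^{-s}}^2}\le S+\delta ,
\]
and $U$ is a ground state by \eqref{gap}. \qed

\appendix
\section{Green function estimates in $\hn$}

Here $0<s\le1$. We write $C^0$ for $L^\infty$, and $C^1$ for the bounded functions with bounded continuous gradient. We use the heat kernel bounds \cite{DM}
\begin{equation}\label{heat}
k^N_t(r)\asymp t^{-\frac N2}(1+r)(1+r+t)^{\frac{N-3}2}e^{-\rho^2t-\rho r-\frac{r^2}{4t}}
\end{equation}
and Millson's recurrence formula \cite{GN}
\begin{equation}\label{millson}
-\partial_rk^N_t=2\pi e^{Nt}\sinh r\;k_t^{N+2}.
\end{equation}

\begin{lem}\label{green}
The following hold. In {\rm(b)} and {\rm(c)}, bounds with fixed exponents admissible for $s_0$ are uniform for $s\in[s_0,1]$.
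\begin{enumerate}
\item[(a)] $g\asymp r^{2s-N}$ for $r\le1$, and $g\asymp r^{s-1}e^{-(N-1)r}$ for $r\ge1$. In particular, $G\psi\ge c_R\Phi\int_{B_R}\psi$ for $\psi\ge0$. In the variable $z=\cosh r$, one has $-dg/dz\ge cz^{-N-2}$.
\item[(b)] $G:L^a\to L^{a'}$ is bounded if $1\le a<a'\le\infty$ and $\frac1a-\frac1{a'}<\frac{2s}N$, or if $1<a=a'<\infty$.
\item[(c)] $G:L^2\cap C^\alpha\to C^{\min\{1,\alpha+s\}}$ is bounded for $0\le\alpha<1$.
\item[(d)] $G(e^{-a|\cdot|})\le C\Phi$ if $a>N-1$. In particular, $G(\Phi^\gamma)\le C\Phi$ for $\gamma>1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The two-sided bounds are \cite[Corollary A.2]{BBGG}; for $s=1$ they are classical. By \eqref{millson}, $-dg/dz$ is at least the corresponding Green kernel in dimension $N+2$. That kernel is bounded below by $c(1+r)^{s-1}e^{-(N+1)r}$.

(b) Interpolate between $\|P_t\|_{1\to\infty}\le Ct^{-N/2}e^{-\rho^2t/2}$, the spectral gap, and contractivity in $L^1$ and $L^\infty$. Then integrate in $t$.

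(c) For $t\le1$ and $\psi\in C^\alpha$, \eqref{heat} and \eqref{millson} give
\[
\|P_t\psi-\psi\|_\infty\le Ct^{\alpha/2}\|\psi\|_{C^\alpha},\qquad\|\nabla P_t\psi\|_\infty\le Ct^{(\alpha-1)/2}\|\psi\|_{C^\alpha}.
\]
So the norm of $P_t\psi$ in $C^{\min\{1,\alpha+s\}}$ is at most $Ct^{-s/2}\|\psi\|_{C^\alpha}$. For $t\ge1$ it is at most $Ce^{-\rho^2t}\|\psi\|_2$. Integrate against $t^{s-1}$.

(d) Choose $\varepsilon>0$ with $a(1-\varepsilon)>N-1$, and let $r=|x|\ge1/\varepsilon$. The region $d(x,y)\le\varepsilon r$ contributes at most $Cr^se^{-a(1-\varepsilon)r}\le C\Phi(x)$.

In the remaining region, $g(d)\le Cr^{s-1}g_1(d)$, where $g_1$ is the Green kernel of $-\Delta$. Since $g_1(d(x,\cdot))$ is superharmonic, its means over spheres centred at $o$ are at most $g_1(r)\le Ce^{-(N-1)r}$. As $e^{-a|y|}$ is radial and integrable, this region also contributes at most $C\Phi(x)$.
\end{proof}

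\begin{lem}\label{boot}
Let $F_j\ge0$ satisfy $F_{j+1}\le L\,G(F_j^p)$ for $j\ge0$. In each case below, $k$ depends only on $N,s,p$.
\begin{enumerate}
\item[(a)] If $p<p_s$ and $\|F_0\|_{p+1}\le L$, then $\|F_k\|_\infty\le C(L)$. For $p<p_{s_0}$, this is uniform in $s\in[s_0,1]$.
\item[(b)] Let $\|F_0\|_2+\|F_0\|_\infty\le L$, and suppose that $F_j(x)\le F_j(y)$ for all $j$ whenever $|x|\ge|y|+R$. Then $F_k\le C(L,R)\Phi$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Choose $\beta\in(\frac{p-1}{p+1},\frac{2s}N)$. Put $1/q_0=1/(p+1)$ and $1/q_{j+1}=p/q_j-\beta$. Since $1/q_0$ is below the fixed point $\beta/(p-1)$, this sequence decreases to $-\infty$. By Lemma \ref{green}(b), $F_j$ is bounded in $L^{q_j}$ as long as $1/q_j>0$, and in $L^\infty$ at the next step.

(b) Suppose that $F_j$ is bounded in $L^a\cap L^\infty$. Then $F_j^p$ is bounded in $L^{\max\{1,a/p\}}\cap L^\infty$. So $F_{j+1}$ is bounded in $L^{a'}$ for every $a'\in(\max\{1,a/p\},\infty]$. After finitely many steps we reach an exponent $a<p$. The monotonicity assumption then gives $F_j\le Ce^{-(N-1)|x|/a}$, and Lemma \ref{green}(d) gives $F_{j+1}\le C\Phi$.
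\end{proof}

\end{document}
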